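# Cells, Auslander–Reiten theory and Gabriel's theorem for actions of finite tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulembier and Heng attach a precluster tilting subcategory $\mathcal{PM}$ to a module category $\mathcal M$ over a finite tensor category $\mathcal C$. We extend their main theorem to arbitrary chains of faithful adjoint functors, and we strengthen its conclusion for $\mathcal{PM}$. The indecomposables of $\mathcal{PM}$ fall into finite cells, which form a weighted translation quiver. When $\mathcal{PM}$ has finitely many indecomposables, the tree classes of this quiver are finite Coxeter diagrams. We prove Gabriel's theorem over every finite tensor category and answer the four questions raised by Coulembier and Heng.

## 1. Introduction

The field $k$ is algebraically closed, of any characteristic, and all functors are $k$-linear. Let $\mathcal C$ be a finite tensor category and $P$ the sum of its indecomposable projectives. A *module category* is a finite abelian category with a biexact action $\triangleright$ of $\mathcal C$. Put
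$$\mathcal{PM}=\operatorname{add}(P\triangleright\mathcal M).$$
We call $\mathcal M$

- *exact* if all objects of $\mathcal{PM}$ are projective;
- *$\mathcal C$-hereditary* if they all have projective dimension at most $1$;
- *$\mathcal C$-rep-finite* if $\mathcal{PM}$ has finitely many indecomposables.

A *$\mathcal C$-species* is a finite acyclic quiver with exact module categories $\mathcal N_i$ at the vertices and module functors $F_\alpha$ on the arrows. A representation consists of objects $V_i\in\mathcal N_i$ and maps $F_\alpha V_i\to V_j$ for $\alpha:i\to j$. The representations form a $\mathcal C$-hereditary module category [CH, §7.1]. After splitting vertices, we may assume each $\mathcal N_i$ is indecomposable.

### Previous results

The main theorem of Coulembier and Heng [CH, Theorem 1.1] states:

1. $\mathcal{PM}$ is *precluster tilting*: it is generating, cogenerating, functorially finite and closed under $\tau^{\pm1}$.
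2. $P\triangleright-$ preserves finite projective dimensions.
3. If $\operatorname{pd}\mathcal{PM}\le d$, then $\mathcal M$ is $d$-Iwanaga–Gorenstein, and $M$ is Gorenstein projective if and only if $P\triangleright M$ is projective.

They also prove an equivariant Auslander correspondence, and they compute $\mathcal P(\mathcal N\boxtimes\operatorname{mod}A)$ for $\mathcal N$ exact and uniserial. They leave four problems open.

- **Q1** [CH, §7.2]. Classify the $\mathcal C$-rep-finite species. Elias and Heng [EH] did this for quivers over fusion categories, and [CH] treats certain Dynkin species over Taft algebras. Even for fusion categories, the case of general species is posed as a problem in [HS].
- **Q2** [CH, §5.4]. Find a higher equivariant Auslander correspondence.
- **Q3** [CH, §6.2]. Can the uniserial hypothesis be removed?
- **Q4** [CH, §6.1]. Does every self-injective Nakayama algebra give an exact module category? In characteristic $0$, this was known when one of the Loewy length and the number of simples divides the other.

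### New results

Our first theorem removes the tensor category from [CH, Theorem 1.1].

**Theorem A.** *Let $(F_i)_{i\in\mathbb Z}$ be faithful endofunctors of a finite abelian category $\mathcal M$, with $F_i$ left adjoint to $F_{i+1}$. Put $\mathcal X_i=\operatorname{add}F_i\mathcal M$.*

1. *$\mathcal X_0$ is generating, cogenerating, functorially finite, and closed under syzygies and cosyzygies.*
2. *There is a natural isomorphism $\tau F_0\cong F_2\tau$ modulo injectives. The subcategory $\mathcal X_0$ is precluster tilting if and only if $\mathcal X_0=\mathcal X_2$.*
3. *If $\operatorname{pd}M<\infty$, then $\operatorname{pd}F_0M=\operatorname{pd}M$. Hence $\mathcal X_0$ and $\mathcal M$ have the same finitistic dimension.*
4. *If $\operatorname{pd}\mathcal X_0\le d$, then $\mathcal M$ is $d$-Iwanaga–Gorenstein and $\operatorname{Gpd}M=\operatorname{pd}F_0M$ for all $M$.*

This applies to $F_0=X\triangleright-$ for any nonzero object $X$ of any tensor category, finite or not. Then $F_2={}^{**}X\triangleright-$, so in a pivotal category every $X\neq0$ gives a precluster tilting subcategory. The case $X=P$ is [CH, Theorem 1.1].

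Our second theorem describes the structure of $\mathcal{PM}$. Put
$$\mathbb J=\{2\cos(\pi/m):m\ge2\}\cup[2,\infty).$$
A finite graph with edge weights $a_{ij}\in\mathbb J$ is a *finite Coxeter diagram* if $2I-(a_{ij})$ is positive definite. Reading the weight $2\cos(\pi/m)$ as the label $m$, the connected ones are $A_n$, $B_n$, $D_n$, $E_{6,7,8}$, $F_4$, $H_3$, $H_4$ and $I_2(m)$.

**Theorem B.** *Let $\mathcal M$ be any module category.*

1. *"$N$ is a summand of $P\triangleright M$" is an equivalence relation on the indecomposables of $\mathcal{PM}$. Its classes, called cells, are finite. Modulo a canonical ideal, each cell is the set of indecomposable projectives of an indecomposable exact module category. The translation $\tau$ is a bijection from non-projective cells to non-injective cells.*
2. *There are canonical weights $a(b,c)\in\mathbb J$ and lengths $\ell(c)>0$ such that, for all cells $b$ and all non-projective cells $c$,*
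$$a(b,c)=a(\tau c,b),\qquad \ell(c)+\ell(\tau c)=\sum_b a(b,c)\,\ell(b).\tag{1}$$
3. *Let $\Gamma$ be the weighted translation quiver with an arrow $b\to c$ whenever $a(b,c)>0$. If $\mathcal M$ is $\mathcal C$-rep-finite, then every tree class of the stable part of $\Gamma$ is a finite Coxeter diagram.*

Tree classes are defined in §5. For $\mathcal C=\mathrm{vec}$, part 3 is Riedtmann's theorem [R].

In §4 we attach to each $\mathcal C$-hereditary $\mathcal M$ a weighted graph $\Delta$ whose vertices are the projective cells. For a species, its vertices are those of the quiver, and $a_{ij}=\sum d(F_\alpha)$, summed over the arrows between $i$ and $j$. Here $d(F)^2$ is the Frobenius–Perron eigenvalue of $F^RF$, where $F^R$ is the right adjoint of $F$.

**Theorem C** (Q1). *Let $\mathcal M$ be $\mathcal C$-hereditary, not necessarily given by a species.*

1. *The weights of $\Delta$ lie in $\mathbb J$.*
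2. *$\mathcal M$ is $\mathcal C$-rep-finite if and only if $\Delta$ is a finite Coxeter diagram. In that case, dimension vectors give a bijection from cells to positive roots.*
3. *If $\Delta$ is a connected finite Coxeter diagram with Coxeter number $h$, and $\mathcal M$ has $r$ simples, then $\mathcal{PM}$ has exactly $rh/2$ indecomposables.*

For the next theorem, fix $n\ge1$ and let $\perp$ denote vanishing of $\operatorname{Ext}^i$ for $0<i<n$.

**Theorem D** (Q2). *Up to equivalence, $(\mathcal M,\mathcal T)\mapsto\operatorname{mod}\mathcal T$ is a bijection between:*

- *pairs of a module category $\mathcal M$ and the additive closure $\mathcal T$ of finitely many cells, such that $\mathcal T=\mathcal{PM}\cap\mathcal T^\perp=\mathcal{PM}\cap{}^\perp\mathcal T$;*
- *module categories $\mathcal N$ with $\operatorname{pd}\mathcal{PN}\le n+1\le\operatorname{dom.dim}\mathcal N$.*

The case $n=1$ is the correspondence of [CH]. The case $\mathcal C=\mathrm{vec}$ is Iyama's [I].

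**Theorem E** (Q3 and Q4).

1. *Let $\operatorname{mod}B$ be any nonzero exact module category, $A$ any finite-dimensional algebra, and $\mathcal M=\operatorname{mod}(B\otimes A)$. The indecomposables of $\mathcal{PM}$ are the modules $U\otimes V$, with $U$ an indecomposable projective $B$-module and $V$ an indecomposable $A$-module. Thus $\mathcal M$ is $\mathcal C$-rep-finite if and only if $A$ is representation-finite.*
2. *In every characteristic, the modules over a connected self-injective Nakayama algebra form an exact module category over some finite tensor category.*

An appendix settles the question of Geiss–Leclerc–Schröer that the companion paper [HP] answers in special cases.

**Sources of ideas.** Parts 3 and 4 of Theorem A are close to results of Chen and Ren on Frobenius functors [CR]. Cells and stable radicals come from 2-representation theory [MM, S, CSZ]; we apply them to all of $\mathcal{PM}$ and to categories of complexes. The matrix fact in Lemma 1 goes back to Flor [F]. Section 4 adapts the method of [BGP, DR], and §5 that of [HPR]. For objects of non-semisimple tensor categories, the restriction of Frobenius–Perron dimensions to $\mathbb J$ appears in [CE].

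## 2. Proof of Theorem A

Each $F_i$ is exact and preserves projectives and injectives. By adjunction, the counit $F_iF_{i+1}M\to M$ is a right $\mathcal X_i$-approximation, and the unit $M\to F_iF_{i-1}M$ is a left one. By faithfulness they are epic and monic respectively. So $\mathcal X_i$ contains all projectives and injectives, and
$$\operatorname{add}F_i(\operatorname{proj}\mathcal M)=\operatorname{proj}\mathcal M.\tag{2}$$
Also $\Omega^{\pm1}F_0M$ is a summand of $F_0\Omega^{\pm1}M$. This proves part 1.

Let $\nu$ be the Nakayama functor and $D$ the $k$-dual. For $U$ projective,
$$\operatorname{Hom}(N,\nu F_0U)\cong D\operatorname{Hom}(U,F_1N)\cong\operatorname{Hom}(F_1N,\nu U)\cong\operatorname{Hom}(N,F_2\nu U).$$
Hence $\nu F_0\cong F_2\nu$ on projectives. Modulo injectives, $\tau M=\ker(\nu U_1\to\nu U_0)$ for any projective presentation $U_1\to U_0$ of $M$. This gives $\tau F_0\cong F_2\tau$. Therefore $\tau$ maps the non-projective indecomposables of $\mathcal X_0$ bijectively onto the non-injective indecomposables of $\mathcal X_2$. Part 2 follows.

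For $M\ne0$, let $g(M)=\sup\{i:\operatorname{Ext}^i(M,\operatorname{proj}\mathcal M)\ne0\}$. Adjunction and (2) give $g(F_0M)=g(M)$. Since $g=\operatorname{pd}$ on objects of finite projective dimension, part 3 follows.

In part 4, injectives lie in $\mathcal X_0$, so they have projective dimension at most $d$. Also $g(M)=\operatorname{pd}F_0M\le d$ for all $M\ne 0$, so projectives have injective dimension at most $d$. Finally, $\operatorname{Gpd}=g$ over an Iwanaga–Gorenstein algebra [Ho, Theorem 2.20]. ∎

## 3. Cells and meshes

Write $d=\operatorname{FPdim}$. Let $G(\mathcal M)$ be the real vector space with basis the indecomposables of $\mathcal M$. Objects of $\mathcal C$ act on it. We extend length linearly to $G(\mathcal M)$, and we extend $\hom=\dim\operatorname{Hom}$ and $\operatorname{ext}=\dim\operatorname{Ext}^1$ bilinearly.

Let
$$R=\operatorname{FPdim}(\mathcal C)^{-1}\sum_L d(L)\,P_L,$$
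where $L$ runs over the simples of $\mathcal C$ and $P_L$ is the projective cover of $L$. Then $d(R)=1$. By [EGNO, Proposition 6.1.11], $XR=RX=d(X)R$ as combinations of indecomposable projectives. Thus $R^2=R$ and $R^*R=R$. Dualising $XR=d(X)R$ gives $R^*R=R^*$, so $R^*=R$.

The functor $-\otimes P$ sends short exact sequences to split ones. Passing to summands, we get:

> **(S)** For $M\in\mathcal{PM}$, the functor $-\triangleright M$ sends short exact sequences to split ones. In particular, $M$ is a summand of $P\triangleright M$.

**Lemma 1.** *The relation in Theorem B is an equivalence relation with finite classes. For each cell $c$, the category $\operatorname{add}c$ is $\mathcal C$-stable. There is a combination $\rho_c$ of the members of $c$, with all coefficients positive, such that $RM\in\mathbb R_{>0}\rho_c$ for $0\ne M\in\operatorname{add}c$. Moreover $X\rho_c=d(X)\rho_c$.*

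*Proof.* The relation is reflexive by (S). It is transitive because $X\otimes P\in\operatorname{add}P$ for all $X$. For the same reason, the finitely many indecomposable summands of a given $P\triangleright M$ span a $\mathcal C$-stable subspace of $G(\mathcal M)$.

On this subspace $R$ acts by a nonnegative idempotent matrix $r$, whose positive entries record the relation. Split $r$ into blocks according to the classes of mutually related objects. The diagonal blocks $r_{cc}$ are strictly positive and idempotent. For $b\ne c$ we have, entrywise,
$$r_{bc}=(r^2)_{bc}\ge r_{bb}r_{bc}+r_{bc}r_{cc}.$$
So $t=r_{bb}r_{bc}r_{cc}$ satisfies $t\ge2t\ge0$. Hence $t=0$, which forces $r_{bc}=0$. This proves symmetry, and with it finiteness and stability.

By Perron's theorem, a strictly positive idempotent matrix has rank one. This gives $\rho_c$, and $X\rho_c=XR\rho_c=d(X)\rho_c$. ∎

Consequently, **a $\mathcal C$-stable subcategory closed under summands contains every cell that it meets.** In particular, a cell consists of projectives or contains none, and likewise for injectives.

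Let $J$ be the ideal of $\mathcal{PM}$ consisting of those $f$ for which $X\triangleright f$ is a radical morphism for all $X\in\mathcal C$. It is $\mathcal C$-stable and contained in the radical. It contains all morphisms between different cells.

**Lemma 2.** *Let $K$ be a bounded complex in $\mathcal M$. Then $P\triangleright K$ is the direct sum of a contractible complex and a complex with differentials in $J$.*

*Proof.* Complexes supported in a fixed finite interval form a module category. The contractible ones form a stable subcategory closed under summands. Let $K'$ be the sum of the non-contractible terms in a Krull–Schmidt decomposition of $P\triangleright K$.

Apply Lemma 1 to this category of complexes. It shows that no $X\triangleright K'$ has a nonzero contractible summand. A non-radical differential would split off such a summand, so the differentials of $K'$ lie in $J$. ∎

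Let $\mathcal A$ be the additive closure of finitely many cells, or its quotient by $J$. Let $\operatorname{mod}\mathcal A$ be the category of contravariant functors $\mathcal A\to\mathrm{vec}$, with action
$$(X\triangleright G)(M)=G(X^*\triangleright M).$$
This action is exact in $X$ by (S). So $\operatorname{mod}\mathcal A$ is a module category, and the Yoneda functor identifies $\mathcal A$ equivariantly with its projectives.

**Lemma 3.** *For each cell $c$, the module category $\mathcal N_c=\operatorname{mod}(\operatorname{add}c/J)$ is exact and indecomposable.*

*Proof.* Every object $G$ is the cokernel of the map induced by a morphism $f$ in $\operatorname{add}c$. By Lemma 2, $P\triangleright f$ is, modulo $J$, the direct sum of an isomorphism and a zero map. So $P\triangleright G$ is projective. The category is indecomposable because its indecomposable projectives form one cell. ∎

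Put $h_0=\dim(\operatorname{Hom}/J)$ and $h_1=\dim(J/J^2)$. The adjunction $\operatorname{Hom}(X^*\triangleright M,N)\cong\operatorname{Hom}(M,X\triangleright N)$ preserves every stable ideal. Since $R^*=R$, the operator $R$ is self-adjoint for $\hom$, $h_0$ and $h_1$. Normalise the $\rho_c$ so that $h_0(\rho_b,\rho_c)=\delta_{bc}$, and define
$$a(b,c)=h_1(\rho_b,\rho_c),\qquad \ell(c)=\operatorname{length}(\rho_c).$$

**Lemma 4.** *The functor $\nu$ is a bijection from projective cells to injective cells. The translation $\tau$ is a bijection from non-projective cells to non-injective cells, and $\tau\rho_c=\rho_{\tau c}$.*

*Proof.* By §2, both $\nu$ and $\tau$ intertwine $X\triangleright-$ with ${}^{**}X\triangleright-$. For $\tau$ this holds modulo injectives. But if $M$ lies in a non-projective cell, then ${}^{**}X\triangleright\tau M$ has no injective summand, by Lemma 1. So $\tau(X\triangleright M)\cong{}^{**}X\triangleright\tau M$. This gives the bijections. It also shows that $\tau\rho_c$ is fixed by $R$, so it is a positive multiple of $\rho_{\tau c}$.

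Morphisms in $\operatorname{add}c$ that factor through projectives lie in $J$, because they factor through other cells. The same holds for $\operatorname{add}\tau c$ and injectives. The stable equivalence $\tau$ preserves radical morphisms and naturally intertwines the two actions. Hence it induces an equivalence $\operatorname{add}c/J\simeq\operatorname{add}\tau c/J$. This equivalence preserves $h_0$, so the multiple is $1$. ∎

This proves Theorem B(1).

**Proof of the mesh relations (1).** Take $N\in c$ and an almost split sequence $\eta:0\to\tau N\to E_N\to N\to0$. By Lemma 2, $P\triangleright\eta$ is the direct sum of a split sequence and an exact sequence
$$0\to L\xrightarrow{u}E\xrightarrow{v}N'\to0$$
in $\mathcal{PM}$, with $u,v\in J$, $L\in\operatorname{add}\tau c$ and $N'\in\operatorname{add}c$.

We have $N'\ne0$. Otherwise the identity of $P\triangleright N$ lifts to $P\triangleright E_N$. Its adjoint $(P^*\otimes P)\triangleright N\to N$ then lifts to $E_N$. This adjoint is a split epimorphism by (S), so $\eta$ would split.

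Let $M\in\mathcal{PM}$. A map in $J(M,P\triangleright N)$ has a radical adjoint $P^*\triangleright M\to N$, and this adjoint lifts to $E_N$. Together with the dual argument, this gives
$$J(M,N')=v\circ\operatorname{Hom}(M,E),\qquad J(L,M)=\operatorname{Hom}(E,M)\circ u.\tag{3}$$
Thus $J^2(M,N')=v\circ J(M,E)$. The maps killed by $v$ factor through $u\in J$. Therefore $h_0(M,E)=h_1(M,N')$, and dually $h_0(E,M)=h_1(L,M)$.

Write $RN'=s\rho_c$, $RL=t\rho_{\tau c}$ and $RE=\sum_b e_b\rho_b$, a finite sum. Here $s>0$. Substituting $\rho_b$ for $M$ and using self-adjointness of $R$ gives
$$e_b=s\,a(b,c)=t\,a(\tau c,b).$$

Auslander's defect formula [ARS, IV.4.1] says that $\operatorname{coker}\operatorname{Hom}(M,v)$ and $\operatorname{coker}\operatorname{Hom}(u,\tau M)$ have equal dimension. By (3), this reads $h_0(M,N')=h_0(L,\tau M)$. Substituting $\rho_c$ and using Lemma 4 gives $s=t$. The first relation follows. The second follows because the length of $RE$ is the sum of the lengths of $RL$ and $RN'$. ∎

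## 4. Proof of Theorem C

Let $\mathcal M$ be $\mathcal C$-hereditary.

**Lemma 5.** *There is no nonzero map from a non-projective cell to a projective object. The projective cells can be numbered $c_1,\dots,c_n$ so that $J(c_j,c_i)=0$ for $j\ge i$.*

*Proof.* Let $0\ne f:M\to U$, with $M\in\operatorname{add}b$ and $U$ projective. The nonzero object $P\triangleright\operatorname{im}f$ is projective, since $\operatorname{pd}(P\triangleright\operatorname{coker}f)\le1$. So it splits off $P\triangleright M$. Hence the cell $b$ is projective, and $P\triangleright f$ is monic on a nonzero summand of $P\triangleright M$.

Suppose also that $f\in J$ and $U\in\operatorname{add}c$. Apply $P\triangleright-$ to the monomorphism just found, and take sums and summands. We see that every object of $\operatorname{add}b$ has a monomorphism, lying in $J$, into an object of $\operatorname{add}c$.

A cycle of such pairs $(b,c)$, even of length one, would give arbitrarily long nonzero composites of radical maps between projectives. This is impossible, since the radical of $\operatorname{proj}\mathcal M$ is nilpotent. ∎

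### The graph $\Delta$

Write $\rho_i=\rho_{c_i}$. Let $\alpha_1,\dots,\alpha_n$ be the standard basis of $\mathbb R^n$, and put
$$\underline\dim\,M=\sum_i\hom(\rho_i,M)\,\alpha_i .$$
This is additive on exact sequences, and $\underline\dim(X\triangleright M)=d(X)\,\underline\dim\,M$. For $M\ne0$ it is *positive*, meaning nonzero with nonnegative coordinates.

Put $\beta_c=\underline\dim\,\rho_c$ and $p_i=\beta_{c_i}$. By Lemma 5, $p_i\in\alpha_i+\sum_{j<i}\mathbb R\alpha_j$. So we can define a bilinear form by $\langle p_i,\alpha_j\rangle=\delta_{ij}$. Then
$$\langle\underline\dim\,M,\underline\dim\,N\rangle=\hom(RM,N)-\operatorname{ext}(RM,N).\tag{4}$$
Indeed, (4) holds for projective $M$, because $RM$ is then a combination of the $\rho_i$. Both sides are additive on exact sequences in $M$ and are unchanged by $M\mapsto RM$. Finally, $RM$ is a combination of objects of finite projective dimension.

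By triangularity, $\langle\alpha_i,\alpha_i\rangle=1$ and $\langle\alpha_i,\alpha_j\rangle=0$ for $i<j$. A simple object with projective cover in $c_i$ has dimension vector in $\mathbb R_{>0}\alpha_i$. For simples belonging to different indices, the $\hom$ term in (4) vanishes. So for $i<j$,
$$a_{ij}=a_{ji}:=-\langle\alpha_j,\alpha_i\rangle\ge0 .$$
These weights, with $a_{ii}=0$, define $\Delta$. The symmetric form $B(x,y)=\langle x,y\rangle+\langle y,x\rangle$ has matrix $2I-(a_{ij})$.

For $Z\subseteq\{1,\dots,n\}$, the objects with dimension vector supported on $Z$ form a stable Serre subcategory $\mathcal M_Z$. It has the same $\operatorname{Hom}$ and $\operatorname{Ext}^1$ as $\mathcal M$. So each $\operatorname{Ext}^1(P\triangleright M,-)$ is right exact on it, and $\mathcal M_Z$ is $\mathcal C$-hereditary.

The graph of $\mathcal M_Z$ is the full subgraph of $\Delta$ on $Z$, because the construction is intrinsic. Two simples $S,S'$ have the same index exactly when $S'$ is a composition factor of $P\triangleright S$. The form is given by (4). And $\alpha_i$ is the vector of norm $1$ on the ray of the corresponding simples.

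### The Coxeter transformation

Define $\Phi$ by $\langle x,y\rangle=-\langle y,\Phi x\rangle$, and put $s_i(x)=x-B(x,\alpha_i)\alpha_i$. Pairing with the $\alpha_j$ shows that $p_i=\alpha_i+\sum_{j<i}a_{ij}p_j$. We also have the telescoping identity
$$s_1\cdots s_m x=x-\sum_{j\le m}B(x,\alpha_j)\,s_1\cdots s_{j-1}\alpha_j .$$
Induction gives the first formula below. Taking $m=n$ and pairing with the $\alpha_j$ gives the second:
$$p_i=s_1\cdots s_{i-1}\alpha_i,\qquad\Phi^{-1}=s_1\cdots s_n.\tag{5}$$

For $U$ projective, $\hom(RN,\nu U)=\hom(U,RN)=\hom(RU,N)$. By (4), this means $\underline\dim\,\nu U=-\Phi\,\underline\dim\,U$.

If $M$ lies in a non-projective cell, then $\nu M=0$ by Lemma 5. A minimal resolution $0\to U_1\to U_0\to M\to0$ therefore gives an exact sequence $0\to\tau M\to\nu U_1\to\nu U_0\to0$. Using Lemma 4, we obtain:

- **(a)** $\beta_{\tau c}=\Phi\beta_c$ for every non-projective cell $c$.
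- **(b)** $\Phi p_i$ is negative.
- **(c)** $\Phi^{-1}\beta_c\in-\mathbb R_{>0}\,p_i$ for the injective cell $c=\nu c_i$.

### The weights

Passing to $\mathcal M_{\{i,j\}}$, we may assume that $n=2$ and $a_{12}=2\cos\theta$ with $0<\theta<\pi/2$. In the Euclidean plane $(\mathbb R^2,B)$, place $\alpha_1=p_1$ at angle $0$ and $\alpha_2$ at angle $\pi-\theta$. By (5), $p_2$ has angle $\theta$, and $\Phi^{-1}$ is rotation by $2\theta$.

As long as the cell $\tau^{-j}c_1$ is defined, its vector has angle $2j\theta$ and lies in the positive cone $[0,\pi-\theta]$. A step of $2\theta$ cannot jump over the complement of this cone. So some $\tau^{-j}c_1$ is injective, with $2j\theta\le\pi-\theta$. By (c), $(2j+2)\theta$ equals $\pi$ or $\pi+\theta$. Thus $\theta=\pi/m$ for an integer $m$, proving part 1.

### If $B$ is not positive definite

By the Perron–Frobenius theorem, $(a_{ij})$ has an eigenvector $v\neq0$ with nonnegative coordinates and eigenvalue at least $2$. For positive $x$,
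$$\langle\Phi^{-1}x,v\rangle=\langle x,v\rangle-B(x,v)\ge\langle x,v\rangle .$$
Choose $i$ with $\langle p_i,v\rangle=v_i>0$. Suppose some $\tau^{-j}c_i$ is injective. The inequality gives $\langle\Phi^{-j-1}p_i,v\rangle>0$, whereas (c) gives $\langle\Phi^{-j-1}p_i,v\rangle\le0$.

So the cells $\tau^{-j}c_i$ exist for all $j\ge0$. They are distinct, because $c_i$ is projective. Hence $\mathcal M$ is not $\mathcal C$-rep-finite.

### If $B$ is positive definite

Now the $s_i$ generate a finite Coxeter group with simple roots $\alpha_i$. Since $B(x,y)=\langle y,x-\Phi x\rangle$, the element $\Phi$ fixes no nonzero vector. So every $\Phi$-orbit is finite and sums to zero.

By (a), every cell therefore has the form $c=\tau^{-j}c_i$. By (5), $\beta_c=\Phi^{-j}p_i$ is a positive root. By (a) and (b), $j\ge0$ is least such that $\Phi^{j+1}\beta_c$ is negative. Hence $\beta_c$ determines $c$.

Conversely, let $\beta$ be a positive root, and let $j\ge0$ be least such that $\Phi^{j+1}\beta$ is negative. The positive roots made negative by $s_n\cdots s_1$ are exactly the roots $s_1\cdots s_{i-1}\alpha_i$ [Hu, §1.7]. So $\Phi^j\beta=p_i$ for some $i$. The roots $p_i,\Phi^{-1}p_i,\dots,\Phi^{-j}p_i$ are all positive. By (a) and (c), the cell $\tau^{-j}c_i$ exists and has vector $\beta$. This proves part 2.

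### The count

Let $\Delta$ be connected. There are $nh$ roots, and $\Phi$ has order $h$ [Hu, §§3.16–3.18]. Every $\Phi$-orbit of roots contains some $p_i$. Hence there are exactly $n$ orbits, each of size $h$ and each containing exactly one $p_i$.

Suppose the $\tau$-orbit of $c_i$ has $l_i$ cells and ends in $\nu c_{\sigma(i)}$. Then $\sigma$ is a permutation, and all these cells have cardinality $|c_i|=|c_{\sigma(i)}|$. The $\Phi^{-1}$-orbit of $p_i$ runs through $l_i$ positive roots, then through $l_{\sigma(i)}$ negative roots. It then reaches $p_{\sigma^2(i)}$, which must be $p_i$. So $l_i+l_{\sigma(i)}=h$, and the number of indecomposables is
$$\sum_i l_i|c_i|=\frac h2\sum_i|c_i|=\frac{rh}2 .$$
This proves part 3. ∎

### The graph of a species

An indecomposable exact module category $\mathcal N$ has a single cell [EGNO, §7.6]. Let $\varrho_{\mathcal N}$ be its vector, so that $\hom(\varrho_{\mathcal N},\varrho_{\mathcal N})=1$.

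A module functor $F:\mathcal N\to\mathcal N'$ between two such categories commutes with $R$. So $F\varrho_{\mathcal N}=d(F)\varrho_{\mathcal N'}$ for a scalar $d(F)\ge0$. Adjunction gives $d(F^R)=d(F)$. Hence $d(F)^2$ is the Frobenius–Perron eigenvalue of $F^RF$, as in §1.

In the representation category of a species, each $\mathcal N_i$ is a Serre subcategory. By (4), $\underline\dim\,\varrho_{\mathcal N_i}=\alpha_i$. For $M\in\mathcal N_i$ and $N\in\mathcal N_j$ with $i\ne j$,
$$\operatorname{Ext}^1(M,N)=\bigoplus_{\alpha:i\to j}\operatorname{Hom}(F_\alpha M,N).$$
So (4) gives $a_{ij}=\sum d(F_\alpha)$, as claimed. Applying Theorem C(1) to a species with one arrow shows that
$$d(F)\in\mathbb J.\tag{6}$$

**Example.** For $e\ge2$, the category $\mathrm{Ver}_{p^e}$ of [BEO] is not semisimple. It has $p^{e-1}(p-1)$ simples and an object $V$ of dimension $2\cos(\pi/p^e)$. The species with the single arrow $-\otimes V$ has type $I_2(p^e)$. So $\mathcal{PM}$ has $p^e$ cells and $p^{2e-1}(p-1)$ indecomposables.

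## 5. Completion of the proof of Theorem B

Let $\mathcal M$ be arbitrary again.

**The weights.** By adjunction, $N\mapsto(J/J^2)(-,N)|_{\operatorname{add}b}$ is a module functor $\operatorname{add}c/J\to\mathcal N_b$. It extends to a right exact module functor $F:\mathcal N_c\to\mathcal N_b$. By Yoneda's lemma,
$$d(F)=\hom(\rho_b,F\rho_c)=a(b,c).$$
Lemma 3 and (6) give $a(b,c)\in\mathbb J$. This completes part 2.

**Tree classes.** A cell $c$ is *stable* if $\tau^jc$ is defined for all $j\in\mathbb Z$. Following [R], its *tree class* $T$ has as vertices the paths $c=b_0\to\dots\to b_m$ of stable cells with $b_{i-1}\ne\tau b_{i+1}$ for all $i$. A path with $m\geq1$ is joined to its truncation by an edge of weight $a(b_{m-1},b_m)$.

Assume that there are finitely many cells. Then $\tau$ permutes the stable cells, and by (1) it preserves the weights between them. For stable $b$, let $f(b)>0$ be the mean of $\ell$ over the $\tau$-orbit of $b$. By (1),
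$$\ell(b)+\ell(\tau^{-1}b)=\sum_z a(b,z)\ell(z).$$
Averaging over powers of $\tau$ gives
$$\delta(b):=2f(b)-\sum_{z\text{ stable}}a(b,z)f(z)\ge0.$$
The inequality is strict if $b$ has an arrow to a non-stable cell. Both $f$ and $\delta$ are $\tau$-invariant.

Regard $f$ and $\delta$ as functions on $T$, by evaluating at the endpoint of a path. The neighbours of a path ending in $b_m$ correspond bijectively to the arrows $b_m\to z$ with $z$ stable. The truncation corresponds to $z=\tau^{-1}b_{m-1}$. This correspondence preserves weights and $\tau$-orbits. Hence $\delta_t=2f_t-\sum_{t'}a_{tt'}f_{t'}$ for each vertex $t$ of $T$.

*Claim: every vertex of $T$ is within a uniformly bounded distance of a vertex with $\delta>0$.*

Let $M$ lie in a stable cell $b$. Choose an indecomposable injective $I$ with $\operatorname{Hom}(M,I)=J(M,I)\ne0$. The ideal $J$ is nilpotent, because $\mathcal{PM}$ has an additive generator. Take $m$ maximal with $J^m(M,I)\ne0$. There is a nonzero composite from $M$ to $I$ of $m$ maps in $J$ between indecomposables. By maximality, none of these maps lies in $J^2$.

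So $\Gamma$ has a path from $b$ to a non-stable cell. A shortest such path has length at most the number of cells, and its last stable cell has $\delta>0$. Up to powers of $\tau$, the stable part of this path lifts to a walk in $T$ from any vertex with endpoint $b$. This proves the claim.

For a finitely supported function $x$ on $T$,
$$2\sum_tx_t^2-2\sum_{\{t,t'\}}a_{tt'}x_tx_{t'}=\sum_t\frac{\delta_t}{f_t}x_t^2+\sum_{\{t,t'\}}a_{tt'}f_tf_{t'}\Big(\frac{x_t}{f_t}-\frac{x_{t'}}{f_{t'}}\Big)^2 .$$
Since $T$ is connected and $\delta\ne0$, this is positive for $x\ne0$. So every finite subtree of $T$ is a finite Coxeter diagram.

Suppose $T$ is infinite. It is locally finite. By the classification of finite Coxeter diagrams, it has at most one branch vertex and at most one edge of weight other than $1$. It therefore contains an infinite ray of vertices of valency two, with all weights equal to $1$.

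Along this ray, $f$ is concave and positive, hence nondecreasing. It takes finitely many values, so it is eventually constant. Then $\delta$ eventually vanishes along the ray, contradicting the claim. So $T$ is finite, which proves part 3. ∎

## 6. Proof of Theorem D

We use the Morita–Tachikawa correspondence and Müller's theorem [Mü]. The map $(\mathcal M,\mathcal T)\mapsto\mathcal N=\operatorname{mod}\mathcal T$ is a bijection from finite abelian categories with a generating and cogenerating subcategory $\mathcal T=\operatorname{add}T$ to finite abelian categories of dominant dimension at least $2$. Moreover, $\operatorname{dom.dim}\mathcal N\ge n+1$ if and only if $\mathcal T\perp\mathcal T$.

The inverse is as follows. Let $\mathcal I$ be the category of projective-injectives of $\mathcal N$. Then $\mathcal M=\operatorname{Fun}(\mathcal I,\mathrm{vec})^{\rm op}$, and $\mathcal T=\operatorname{proj}\mathcal N$ is embedded in it by $U\mapsto\operatorname{Hom}(U,-)|_{\mathcal I}$.

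Both constructions are equivariant. If $\mathcal T$ is the additive closure of finitely many cells, §3 makes $\operatorname{mod}\mathcal T$ a module category. Conversely, if $\mathcal N$ is a module category, then $\mathcal I$ is stable. By (S), the formula $(X\triangleright G)(I)=G({}^*X\triangleright I)$ makes $\mathcal M$ a module category. Each $U\in\mathcal T$ is a summand of $P\triangleright U$, so $\mathcal T\subseteq\mathcal{PM}$. All the identifications are restricted Yoneda functors, and these are module functors by adjunction.

A subcategory $\mathcal T$ as in the theorem contains all projectives and injectives and satisfies $\mathcal T\perp\mathcal T$. So assume these properties. It remains to show that each of the two equalities in the theorem is equivalent to $\operatorname{pd}\mathcal{PN}\le n+1$.

Let $H:\mathcal M\to\mathcal N$ be the restricted Yoneda functor. It is fully faithful and equivariant. We claim that the $(n+1)$-st syzygies in $\mathcal N$ are exactly the objects $HK$ with $K\in\mathcal T^\perp$.

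If $K\in\mathcal T^\perp$, an injective resolution $0\to K\to I_0\to\dots\to I_n$ stays exact under $H$. So $HK$ is such a syzygy.

Conversely, let $HT_\bullet$ be a projective resolution, and put $K_j=\ker(T_j\to T_{j-1})$ for $j\ge1$. The $(n+1)$-st syzygy is $HK_n$. The sequences $0\to K_{j+1}\to T_{j+1}\to K_j\to0$ are exact and stay exact under $H$. Dimension shifting gives
$$\operatorname{Ext}^i(\mathcal T,K_n)\cong\operatorname{Ext}^1(\mathcal T,K_{n-i+1})=0\qquad(0<i<n).$$
This proves the claim.

Thus $\operatorname{pd}\mathcal{PN}\le n+1$ if and only if $P\triangleright\mathcal T^\perp\subseteq\mathcal T$. Since $\mathcal T^\perp$ is stable, (S) shows that this is equivalent to $\mathcal{PM}\cap\mathcal T^\perp=\mathcal T$.

Now apply this to the $\mathcal C^{\rm op}$-module category $\mathcal M^{\rm op}$. The duality $\operatorname{mod}(\mathcal T^{\rm op})\simeq\mathcal N^{\rm op}$ respects the actions up to a double dual, which does not change $\mathcal{PN}$. So $\mathcal{PM}\cap{}^\perp\mathcal T=\mathcal T$ if and only if $\mathcal{PN}$ has injective dimension at most $n+1$.

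Finally, $\operatorname{Ext}^i(M,P\triangleright N)\cong\operatorname{Ext}^i(P^*\triangleright M,N)$. So the projective and injective dimensions of $\mathcal{PN}$ agree. ∎

## 7. Proof of Theorem E

**Part 1.** Each $U\otimes V$ is a summand of $P\triangleright(U\otimes V)$, by (S). It has a local endomorphism ring, and it determines $U$ and $V$. It remains to decompose $Z=P\triangleright Y$ for $Y\in\mathcal M$.

Write $P\triangleright-=E\otimes_B-$. By exactness, $E$ is projective as a right $B$-module. For an indecomposable $A$-module $V$, consider the $B$-module
$$S_V(Y)=\operatorname{Hom}_A(V,Y)/\operatorname{rad}_A(V,Y).$$
There is a natural $B$-linear map $E\otimes_BS_V(Y)\to S_V(E\otimes_BY)$. It is bijective, since it is additive in the right module $E$ and bijective for $E=B$. So $S_V(Z)\cong P\triangleright S_V(Y)$. This is projective, because $\operatorname{mod}B$ is exact.

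Choose $B$-linear sections $S_V(Z)\to\operatorname{Hom}_A(V,Z)$. Only finitely many $S_V(Z)$ are nonzero. Evaluation gives a $B\otimes A$-linear map
$$\bigoplus_V S_V(Z)\otimes V\longrightarrow Z .$$
It induces an isomorphism under every $S_V$. So it is an isomorphism modulo the radical of $\operatorname{mod}A$, and hence an isomorphism.

**Part 2.** The category $\mathcal N$ in question consists of the $\mathbb Z/l$-graded modules over $k[x]/(x^m)$, with $\deg x=1$, for some $l,m\ge1$. In characteristic $p>0$, write $m=m'p^s$ with $p\nmid m'$. In characteristic $0$, put $m'=m$. Let $q$ be a primitive $m'$-th root of unity.

Let $\Lambda$ be the algebra whose modules are the $\mathbb Z/lm$-graded $k[x]/(x^m)$-modules. Let $e_i$ be its degree idempotents, and put $g=\sum q^ie_i$. Define a coproduct by
$$e_i\mapsto\sum_je_j\otimes e_{i-j},\qquad x\mapsto x\otimes1+g\otimes x.$$
The elements $y=x\otimes1$ and $z=g\otimes x$ satisfy $zy=qyz$. Hence $(y+z)^{m'}=y^{m'}+z^{m'}$, and these two terms commute. It follows that $(y+z)^m=y^m+z^m=0$. So $\Lambda$ is a Hopf algebra of Taft type, with antipode $e_i\mapsto e_{-i}$, $x\mapsto-g^{-1}x$.

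The same formula for the action of $x$, with degrees added modulo $l$, defines an action of $\operatorname{mod}\Lambda$ on $\mathcal N$. For simple $S\in\mathcal N$, the element $x$ acts on $P\otimes S$ as $x\otimes1$. So $P\otimes S$ is a sum of shifts of $k[x]/(x^m)$, and is projective. By induction on length, $P\otimes N$ is projective for every $N\in\mathcal N$. ∎

## Appendix. Rigid modules over Geiss–Leclerc–Schröer algebras

The algebra $H=H(C,D,\Omega)$ of [GLS1], with $D=\operatorname{diag}(c_i)$, is given by an acyclic quiver with a loop $\varepsilon_i$ added at each vertex. With $k_{ij}=\gcd(c_i,c_j)$, the relations are
$$\varepsilon_i^{c_i}=0,\qquad\varepsilon_i^{c_i/k_{ij}}\alpha=\alpha\,\varepsilon_j^{c_j/k_{ij}}\quad(\alpha:j\to i).$$
A module $M$ is *locally free* if each $M_i$ is free over $k[\varepsilon_i]/(\varepsilon_i^{c_i})$.

Geiss, Leclerc and Schröer asked whether every rigid module is locally free [GLS2, after Corollary 6.3]. Using $\mathcal{PM}$, Heng and Pfeifer proved this when all $c_i\in\{1,n\}$ and $k$ has a primitive $n$-th root of unity [HP]. They also record Pfeifer's earlier result for pairwise coprime $c_i$ in characteristic $0$.

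**Theorem F.** *For every $(C,D,\Omega)$, each finite-dimensional $H$-module $M$ with $\operatorname{Ext}^1_H(M,M)=0$ is locally free.*

*Proof.* Let $\hat H$ be the algebra defined by the second family of relations alone. Then $\pi=\sum\varepsilon_i^{c_i}$ is central in $\hat H$, and $H=\hat H/(\pi)$. The algebra $\hat H$ is the tensor algebra over $S=\prod k[\varepsilon_i]$ of a bimodule $W$ that is finitely generated and projective on both sides.

The standard sequence $0\to\hat H\otimes_SW\otimes_SM\to\hat H\otimes_SM\to M\to0$ gives an exact sequence
$$\begin{aligned}0&\to\operatorname{End}_H M\to\operatorname{Hom}_S(M,M)\to\operatorname{Hom}_S(W\otimes_S M,M)\\&\to\operatorname{Ext}^1_{\hat H}(M,M)\to\operatorname{Ext}^1_S(M,M)\to\operatorname{Ext}^1_S(W\otimes_S M,M).\end{aligned}$$
For finite-dimensional $S$-modules, $\operatorname{Hom}_S$ and $\operatorname{Ext}^1_S$ have equal dimension. Hence $\dim\operatorname{Ext}^1_{\hat H}(M,M)\ge\dim\operatorname{End}_HM$.

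In an extension $0\to M\to E\to M\to0$ of $\hat H$-modules, $\pi$ induces a map from the quotient to the submodule. This defines a linear map $\operatorname{Ext}^1_{\hat H}(M,M)\to\operatorname{End}_HM$. Its kernel is $\operatorname{Ext}^1_H(M,M)=0$, so by the inequality it is bijective.

Choose an extension $E$ that maps to the identity. Then $\ker\pi=\operatorname{im}\pi=M$ in $E$. This forces every Jordan block of $\varepsilon_i$ on $E_i$ to have size $2c_i$. So every block on $M_i$ has size $c_i$. ∎

## References

- [ARS] M. Auslander, I. Reiten, S. Smalø, *Representation Theory of Artin Algebras*, Cambridge, 1995.
- [BEO] D. Benson, P. Etingof, V. Ostrik, *New incompressible symmetric tensor categories in positive characteristic*, Duke Math. J. 172 (2023).
- [BGP] I. Bernstein, I. Gelfand, V. Ponomarev, *Coxeter functors and Gabriel's theorem*, Uspekhi Mat. Nauk 28 (1973).
- [CE] K. Coulembier, P. Etingof, *N-spherical functors and tensor categories*, arXiv:2312.03972.
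- [CH] K. Coulembier, E. Heng, *A subcategory with remarkable homological properties via actions of tensor categories*, arXiv:2610.17646.
- [CR] X.-W. Chen, W. Ren, *Frobenius functors and Gorenstein homological properties*, arXiv:2008.11467.
- [CSZ] K. Coulembier, M. Stroiński, T. Zorman, *Simple algebras and exact module categories*, arXiv:2501.06629.
- [DR] V. Dlab, C. M. Ringel, *Indecomposable representations of graphs and algebras*, Mem. AMS 173 (1976).
- [EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.
- [EH] B. Elias, E. Heng, *Classification of finite type fusion quivers*, arXiv:2404.09714.
- [F] P. Flor, *On groups of non-negative matrices*, Compositio Math. 21 (1969).
- [GLS1] C. Geiss, B. Leclerc, J. Schröer, *Quivers with relations for symmetrizable Cartan matrices I*, Invent. Math. 209 (2017).
- [GLS2] C. Geiss, B. Leclerc, J. Schröer, *Rigid modules and Schur roots*, Math. Z. 295 (2020).
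- [Ho] H. Holm, *Gorenstein homological dimensions*, J. Pure Appl. Algebra 189 (2004).
- [HP] E. Heng, C. Pfeifer, *Rigid and τ-locally free modules via Taft algebras*, arXiv:2610.30543.
- [HPR] D. Happel, U. Preiser, C. M. Ringel, *Vinberg's characterization of Dynkin diagrams using subadditive functions with application to DTr-periodic modules*, Lecture Notes in Math. 832 (1980).
- [HS] E. Heng, M. Stroiński, *Algebras in fusion categories: species and hereditary algebras*, arXiv:2602.19144.
- [Hu] J. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge, 1990.
- [I] O. Iyama, *Auslander correspondence*, Adv. Math. 210 (2007).
- [MM] V. Mazorchuk, V. Miemietz, *Transitive 2-representations of finitary 2-categories*, Trans. AMS 368 (2016).
- [Mü] B. Müller, *The classification of algebras by dominant dimension*, Canad. J. Math. 20 (1968).
- [R] C. Riedtmann, *Algebren, Darstellungsköcher, Überlagerungen und zurück*, Comment. Math. Helv. 55 (1980).
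- [S] M. Stroiński, *Identity in the presence of adjunction*, arXiv:2401.09892.
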